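\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{A direct proof of a K\"ahler criterion of Chiose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiose proved that a compact complex manifold is K\"ahler if it carries a nef class of positive volume and a Hermitian metric $h$ with $\partial\bar\partial h=\partial h\wedge\bar\partial h=0$. We give a proof which needs neither the numerical characterization of the K\"ahler cone nor the Tosatti--Weinkove theorem. The main step is an integration by parts with an exponential weight. It leads to a K\"ahler current whose Lelong numbers all vanish.\\
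{\em Mathematics Subject Classification (2020)} 32J27 (primary), 32Q15, 32U40 (secondary)
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DP}, Demailly and P\u aun conjectured that a compact complex manifold with a nef class of positive volume is bimeromorphic to a K\"ahler manifold. The main theorem of Chiose's paper on the K\"ahler rank \cite[Theorem 3.1]{Ch2} reaches a stronger conclusion in the presence of a special metric:

\begin{thm}\label{main}
Let $X$ be a compact connected complex manifold of dimension $n$. Assume that $\{\alpha\}\in H^{1,1}_{BC}(X,\mathbb R)$ is nef, that $\int_X\alpha^n>0$, and that $h$ is a Hermitian metric on $X$ with
\begin{equation}\label{special}
i\partial\bar\partial h=0,\qquad \partial h\wedge\bar\partial h=0.
\end{equation}
Then $\{\alpha\}$ contains a K\"ahler current, and $h+\bar\partial\eta+\partial\bar\eta$ is a K\"ahler metric for some smooth $(1,0)$-form $\eta$.
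\end{thm}

The known proof has two halves. The first constructs the K\"ahler current from Lamari's duality lemma \cite{La} and the Hermitian Calabi--Yau theorem of Tosatti and Weinkove \cite{TW}. It was shortened by an argument of Popovici \cite{Po}; see \cite[Theorem 3.5]{To}. The second half consists in quoting the following result (\cite[Theorem 2.2]{Ch1} together with \cite[Theorem 3.4]{DP}):

\begin{thm}\label{skt}
Let $X$ be a compact connected complex manifold which carries a K\"ahler current, and let $h$ be a Hermitian metric with $i\partial\bar\partial h=0$. Then $h+\bar\partial\eta+\partial\bar\eta$ is a K\"ahler metric for some smooth $(1,0)$-form $\eta$.
\end{thm}

Most of the machinery lies behind this quotation. The proof rests on the Demailly--P\u aun numerical characterization of the K\"ahler cone, even when $X$ is already K\"ahler \cite{LZ}. It therefore involves mass concentration on the diagonal of a product, an induction over singular subvarieties, and the extension and gluing of potentials along them. The recent solutions of the Streets--Tian and Fino--Vezzoni conjectures in \cite{CZ} and \cite{CM} also quote \cite{Ch1}.

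In this paper we prove both halves from one elementary duality lemma and the Aubin--Yau equation $\omega^n=e^{\lambda\varphi}\mu$, $\lambda>0$, whose uniform estimate is just the maximum principle.

First, we prove Theorem \ref{skt}; this is the main simplification. A weighted integration by parts (Lemma \ref{weight}) yields a K\"ahler current with zero Lelong numbers, and such a current can be smoothed. No intersection numbers on subvarieties, mass concentration or induction on the dimension are needed.

Second, we construct the K\"ahler current in $\{\alpha\}$. Here we keep the strategy of Chiose and Popovici, but dispense with Gauduchon metrics and with the uniform estimate of \cite{TW}.

The results we quote are listed in Section \ref{prelim}. The earlier proof also depends on each of them or, in the case of (B), on the harder theorem of \cite{TW}.

\section{Definitions and preliminaries}\label{prelim}

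Manifolds are compact, connected and of complex dimension $n$, and forms are smooth. A {\it probability form} is a strictly positive volume form of total mass $1$. On each manifold we fix one, denoted $dV$. We set $d^c=i(\bar\partial-\partial)$, so that $dd^c=2i\partial\bar\partial$ and $d^c\psi(\xi)=-d\psi(J\xi)$ for a function $\psi$ and a real tangent vector $\xi$. For $(1,1)$-forms $\omega>0$ and $h\geq0$ we have
$$\tr_\omega h=\frac{n\,\omega^{n-1}\wedge h}{\omega^n},\qquad h\leq(\tr_\omega h)\,\omega.$$

Let $\gamma$ be a real $(1,1)$-form and $g$ a Hermitian metric. We write $\PSH(\gamma)$ for the set of quasi-plurisubharmonic functions $u\in L^1$ with $\gamma+dd^cu\geq0$. If $d\gamma=0$, the class $\{\gamma\}$ is {\it nef} when for each $\varepsilon>0$ there is a smooth $f$ with $\gamma+\varepsilon g+dd^cf>0$. A {\it K\"ahler current} is a closed $(1,1)$-current $T$ with $T\geq\delta g$ for some $\delta>0$.

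We use the following standard results.

\begin{itemize}
\item[(A)] The set $\PSH(\gamma)$ is closed in $L^1$, its closed bounded subsets are compact, and $\|u-\sup u\|_{L^1}$ is bounded on it (see \cite[Chapter 8]{GZ}).

\item[(B)] (Aubin, Yau; Cherrier \cite[Th\'eor\`eme 1]{Che} in the Hermitian case.) Suppose that $\gamma+dd^cf>0$ for some smooth $f$. For every $\lambda>0$ and every volume form $\mu>0$ there is a smooth $\varphi$ with $\gamma+dd^c\varphi>0$ and $(\gamma+dd^c\varphi)^n=e^{\lambda\varphi}\mu$.

\item[(C)] (Regularization; \cite{De}, \cite[Theorem 3.2]{DP}.) If all the Lelong numbers of a K\"ahler current vanish, then its Bott--Chern class contains a K\"ahler metric.

\item[(D)] If $X$ carries a K\"ahler current, then there is a modification $\pi:Y\to X$ with $Y$ a K\"ahler manifold \cite[Theorem 3.4]{DP}. Consequently the $\partial\bar\partial$-lemma holds on $X$ \cite[Theorem 5.22]{DGMS}: a $d$-closed, $\partial$-exact form of pure type is $\partial\bar\partial$-exact.
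\end{itemize}

The modification in (D) comes from regularization and resolution of singularities. It does not depend on the numerical characterization of the K\"ahler cone.

The next lemma turns bounds on average into a lower bound for a current. It is a variant of the Hahn--Banach argument of \cite[Lemme 3.3]{La}, and the idea of building the volume form from the separating form is due to Chiose \cite{Ch2}. A related convexity argument appears in \cite{CZ}. What matters for us is that the potential stays in a prescribed convex set.

\begin{lem}\label{dual}
Let $\gamma$, $h\geq0$ and $g>0$ be real $(1,1)$-forms on $X$, let $\K\subset\PSH(\gamma+g)$ be convex, closed and bounded in $L^1$, and let $A,\varepsilon_0>0$. Suppose that for every $\varepsilon\in(0,\varepsilon_0)$ and every probability form $\mu$ there is a smooth $\varphi\in\K$ with
\begin{equation}\label{average}
\omega=\gamma+\varepsilon g+dd^c\varphi>0,\qquad \int_X\log(1+\tr_\omega h)\,\mu\leq A.
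\end{equation}
Then $\gamma+dd^cu\geq e^{-A}h$ for some $u\in\K$.
\end{lem}

\begin{proof}
By (A), the currents $\gamma+dd^cu-e^{-A}h$, $u\in\K$, form a weakly compact convex set. Suppose it misses the closed cone of positive currents. The Hahn--Banach theorem then gives a smooth semipositive $(n-1,n-1)$-form $S$ and $c>0$ such that
\begin{equation}\label{separate}
\int_X(\gamma+dd^cu-e^{-A}h)\wedge S\leq-c\qquad\text{for all }u\in\K.
\end{equation}
Put $m=\int_Xh\wedge S$ and $\mu=(h\wedge S+\varepsilon\,dV)/(m+\varepsilon)$, and take $\varphi$ as in \eqref{average}. From $h\leq(1+\tr_\omega h)\,\omega$ and Jensen's inequality,
$$\int_X\omega\wedge S+\varepsilon\geq(m+\varepsilon)\int_X\frac{\mu}{1+\tr_\omega h}\geq e^{-A}m.$$
So for $u=\varphi$ the integral in \eqref{separate} is at least $-\varepsilon(1+\int_Xg\wedge S)$. This is a contradiction for small $\varepsilon$.
\end{proof}

\section{Pluriclosed metrics on manifolds with a K\"ahler current}

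In this section we prove Theorem \ref{skt}. The $\partial\bar\partial$-lemma will provide a real $1$-form $\theta$ such that $h+(d\theta)^{1,1}$ is closed, and the problem is to show that this form lies in a K\"ahler class.

\subsection{A weighted inequality}
Cohomologous closed $2$-forms have the same mixed volumes. Under a positivity assumption, an inequality survives the insertion of a weight.

\begin{lem}\label{weight}
Let $\omega=\Omega+d\theta+dd^c\psi$ be a K\"ahler metric on $Y$, where $\Omega$ is a real $2$-form, $\theta$ a real $1$-form and $\psi$ a smooth real function. Suppose that $g=\Omega^{1,1}$ is positive definite, and that $\lambda>0$ satisfies $\lambda\,\theta(\xi)^2\leq2g(\xi,J\xi)$ for all $\xi$. Then
$$\int_Ye^{-\lambda\psi}\omega^{n-1}\wedge g\leq2\int_Ye^{-\lambda\psi}\omega^n,\qquad
\int_Ye^{-\lambda\psi}g^n\leq2^n\int_Ye^{-\lambda\psi}\omega^n.$$
\end{lem}

\begin{proof}
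Write $\Omega=g+\sigma+\bar\sigma$ with $\sigma$ of type $(2,0)$. Let $W$ be a complex subspace of dimension $m\geq1$ of a tangent space of $Y$, and restrict all forms to $W$. We have
\begin{equation}\label{tame}
\Omega^m=\sum_{0\leq 2k\leq m}\frac{m!}{k!\,k!\,(m-2k)!}\,\sigma^k\wedge\bar\sigma^k\wedge g^{m-2k}\geq g^m>0.
\end{equation}
Thus $\Omega$ is nondegenerate on $W$, and $d\psi=\Omega(\,\cdot\,,\xi)$ on $W$ for some $\xi\in W$. Then $d^c\psi(\xi)=\Omega(\xi,J\xi)=g(\xi,J\xi)$. For any $1$-form $b$ on $W$, contracting $b\wedge\Omega^m=0$ with $\xi$ gives $m\,d\psi\wedge b\wedge\Omega^{m-1}=b(\xi)\,\Omega^m$. For $b=\lambda(d^c\psi+\theta)$ we have
$$b(\xi)=\lambda g(\xi,J\xi)+\lambda\theta(\xi)\geq\tfrac12\big(\lambda\theta(\xi)\big)^2+\lambda\theta(\xi)\geq-\tfrac12.$$
Hence the $2m$-form
$$\Phi_m=\lambda\,d\psi\wedge(d^c\psi+\theta)\wedge\Omega^{m-1}+\tfrac12\Omega^m$$
is nonnegative on every such $W$. It follows that $\Phi_m\wedge\omega^{n-m}\geq0$ on $Y$. Indeed, in an $\omega$-unitary frame this product is, up to a positive factor, the sum of the values of $\Phi_m$ on the complex coordinate $m$-planes.

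Now put $I_j=\int_Ye^{-\lambda\psi}\omega^j\wedge\Omega^{n-j}$. The forms $\omega$ and $\Omega$ are closed and $\omega-\Omega=d(d^c\psi+\theta)$. So Stokes' theorem gives
$$I_{j+1}-\tfrac12I_j=\int_Ye^{-\lambda\psi}\,\Phi_{n-j}\wedge\omega^j\geq0,\qquad0\leq j<n.$$
Therefore $I_{n-1}\leq2I_n$ and $I_0\leq2^nI_n$. Finally, $\omega^{n-1}\wedge\Omega=\omega^{n-1}\wedge g$ by type, and $\Omega^n\geq g^n$ by \eqref{tame}.
\end{proof}

\begin{remark}
Inequality \eqref{tame} is well known; see for instance \cite{LZ}. Exponentially weighted mixed volumes are familiar from the uniform estimates in \cite{Che} and \cite{TW}. There the exponent is large, whereas we use a single small exponent.
\end{remark}

\subsection{Currents with zero Lelong numbers}
Fix $\lambda>0$. Given a $(1,1)$-form $h\geq0$, call a smooth function $v$ {\it $h$-admissible} if $-1\leq v\leq0$ and $dd^cv\geq-h/2$. In analogy with the Monge--Amp\`ere capacity of Bedford and Taylor, set
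$$N_h(u)=\sup\left\{\int e^{-\lambda u}(h+dd^cv)^n\ \Big|\ v\text{ is $h$-admissible}\right\}.$$
The functional $N_h$ is convex, and it is lower semicontinuous on $L^1$ by Fatou's lemma.

\begin{prop}\label{current}
Let $(Y,\kappa)$ be a K\"ahler manifold and $\beta$ a closed real $(1,1)$-form whose class is nef. Suppose that $\beta=h+(d\theta)^{1,1}$, where $h\geq0$ and $\theta$ is a real $1$-form with
\begin{equation}\label{small}
\lambda\,\theta(\xi)^2\leq h(\xi,J\xi)\qquad\text{for all }\xi.
\end{equation}
Then there is $u\in\PSH(\beta)$ with $\beta+dd^cu\geq e^{-4n}h$ and $N_h(u)<\infty$.
\end{prop}

\begin{proof}
Let $M=\max_{0\leq\varepsilon\leq1}\int_Y(\beta+\varepsilon\kappa)^n$. The set
$$\K=\left\{u\in\PSH(\beta+\kappa)\ \Big|\ \int_Ye^{\lambda|u|}dV\leq M+2,\quad N_h(u)\leq2^{n+1}e^\lambda\right\}$$
is convex, closed and bounded in $L^1$. Given $\varepsilon\in(0,1)$ and a probability form $\mu$, use (B) to solve
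$$\omega=\beta+\varepsilon\kappa+dd^c\varphi>0,\qquad\omega^n=e^{\lambda\varphi}(\mu+dV).$$
Then
\begin{equation}\label{masses}
\int_Ye^{-\lambda\varphi}\omega^n=2,\qquad\int_Ye^{\lambda\varphi}dV\leq M.
\end{equation}

For an $h$-admissible $v$, Lemma \ref{weight} applies to $\psi=\varphi-v$ and $\Omega=\beta+\varepsilon\kappa+dd^cv-d\theta$, because
$$\Omega^{1,1}=h+\varepsilon\kappa+dd^cv\geq\tfrac12h+\varepsilon\kappa.$$
Its first inequality, with $v=0$, gives
\begin{equation}\label{trace}
\int_Y\log(1+\tr_\omega h)\,\mu\leq\int_Y(\tr_\omega h)\,e^{-\lambda\varphi}\omega^n=n\int_Ye^{-\lambda\varphi}\omega^{n-1}\wedge h\leq4n.
\end{equation}
Its second inequality, together with $e^{-\lambda}\leq e^{\lambda v}\leq1$, gives
\begin{equation}\label{cap}
N_h(\varphi)\leq2^{n+1}e^\lambda.
\end{equation}

To bound $\varphi$ in $L^1$, add to it the constant $c\geq0$ for which $\int_Ye^{\lambda(\varphi+c)}dV=M$; see \eqref{masses}. This leaves $\omega$ unchanged and preserves \eqref{cap}. By Jensen's inequality,
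$$\int_Y(\varphi+c)\,dV\leq\lambda^{-1}\log M\leq\sup_Y(\varphi+c).$$
So (A) gives $\|\varphi+c\|_{L^1}\leq C$, with $C$ independent of $\varepsilon$ and $\mu$. Taking $C\geq(M+2)/\lambda$, we enlarge $\K$ to the convex, closed and bounded set
$$\K'=\left\{u\in\PSH(\beta+\kappa)\ \big|\ \|u\|_{L^1}\leq C,\quad N_h(u)\leq2^{n+1}e^\lambda\right\},$$
which contains $\varphi+c$. By \eqref{trace}, Lemma \ref{dual} applies to $\K'$ with $\gamma=\beta$, $g=\kappa$ and $A=4n$.
\end{proof}

\begin{lem}\label{lelong}
Let $h$ be a Hermitian metric, $\beta$ a closed real $(1,1)$-form and $u\in\PSH(\beta)$. If $\beta+dd^cu$ is a K\"ahler current and $N_h(u)<\infty$, then $\{\beta\}$ contains a K\"ahler metric.
\end{lem}

\begin{proof}
By (C), it suffices to show that the Lelong numbers of $u$ vanish. If not, there is a coordinate ball $\{|z|<1\}$ on which $u\leq c\log|z|+C$ with $c>0$. Choose a cut-off function $0\leq\chi\leq1$, supported in $\{|z|<1/2\}$ and equal to $1$ on $\{|z|\leq1/4\}$. For $0<r<1/4$ put
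$$v_r=\frac{\chi\,\log(|z|^2+r^2)}{|\log r^2|}.$$
Then $-1\leq v_r\leq0$. The function $\log(|z|^2+r^2)$ is plurisubharmonic, and it is bounded in $\mathcal C^1$ on the support of $d\chi$, uniformly in $r$. So $dd^cv_r\geq-C'h/|\log r^2|$, and $v_r$ is $h$-admissible for small $r$. Integrating over $\{|z|<r\}$ and substituting $z=rw$, we get
$$N_h(u)\geq\frac{e^{-\lambda C}\,r^{-\lambda c}}{|\log r^2|^n}\int_{|w|<1}\big(dd^c\log(1+|w|^2)\big)^n.$$
The right-hand side tends to infinity as $r\to0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{skt}}
Let $\pi:Y\to X$ be as in (D), and let $\kappa$ be a K\"ahler metric on $Y$. The form $\partial h$ is $d$-closed, so $\partial h=-\partial\bar\partial\eta_0$ for some $(1,0)$-form $\eta_0$ on $X$. With $\theta=\eta_0+\bar\eta_0$, the real form
$$\beta=h+\bar\partial\eta_0+\partial\bar\eta_0=h+(d\theta)^{1,1}$$
is closed. Since $h>0$, we can fix $\lambda>0$ such that \eqref{small} holds on $X$.

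Let $t\geq0$ be the smallest nonnegative number for which the class of $\beta_t=\pi^*\beta+t\kappa$ is nef. It exists because the nef cone is closed and $\beta_t>0$ for large $t$. Put $h_t=\pi^*h+t\kappa$. Inequality \eqref{small} is preserved by holomorphic pull-back, so Proposition \ref{current} applies to $\beta_t$, $h_t$ and $\pi^*\theta$. We obtain $u\in\PSH(\beta_t)$ with
$$\beta_t+dd^cu\geq e^{-4n}h_t,\qquad N_{h_t}(u)<\infty.$$
If $t>0$, then $h_t$ is a Hermitian metric and $\{\beta_t\}$ is a K\"ahler class by Lemma \ref{lelong}. As the K\"ahler cone is open, this contradicts the minimality of $t$. Hence $t=0$.

The map $\pi$ is biholomorphic outside analytic sets of measure zero. So $u'=u\circ\pi^{-1}$ is defined almost everywhere on $X$, it is integrable, and
$$\beta+dd^cu'=\pi_*(\pi^*\beta+dd^cu)\geq e^{-4n}h.$$
In particular $u'$ agrees almost everywhere with an element of $\PSH(\beta)$. If $v$ is $h$-admissible, then $v\circ\pi$ is $\pi^*h$-admissible, so a change of variables gives $N_h(u')\leq N_{\pi^*h}(u)<\infty$. Lemma \ref{lelong}, now applied on $X$, gives a smooth real $f$ such that $\beta+dd^cf$ is a K\"ahler metric. This metric equals $h+\bar\partial\eta+\partial\bar\eta$ with $\eta=\eta_0-i\partial f$. \qed

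\section{Nef classes of positive volume}

In this section we complete the proof of the main theorem. In view of Theorem \ref{skt}, it remains to find a K\"ahler current in $\{\alpha\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{special} gives $dd^c(h^k)=0$ for all $k$. For smooth $\varphi$ the form $(\alpha+dd^c\varphi)^j-\alpha^j$ is $dd^c$-exact, so $\int_X(\alpha+dd^c\varphi)^j\wedge h^{n-j}$ does not depend on $\varphi$. Hence every $\omega=\alpha+\varepsilon h+dd^c\varphi$ satisfies
$$\int_X\omega^n=\int_X(\alpha+\varepsilon h)^n,\qquad\int_X\omega^{n-1}\wedge h=\int_X(\alpha+\varepsilon h)^{n-1}\wedge h.$$
Since $\int_X\alpha^n>0$, there are $B>0$ and $\varepsilon_0\in(0,1)$ such that
\begin{equation}\label{ratio}
\int_X(1+\tr_\omega h)\,\omega^n\leq B\int_X\omega^n\qquad\text{whenever }\omega>0\text{ and }0<\varepsilon<\varepsilon_0.
\end{equation}

By (A), there is $C$ such that the set $\K=\{u\in\PSH(\alpha+h)\mid\|u\|_{L^1}\leq C\}$ contains $u-\sup u$ for every $u\in\PSH(\alpha+h)$. Given $\varepsilon\in(0,\varepsilon_0)$ and a probability form $\mu$, choose $\lambda>0$ so small that $\lambda\int_X|u|\,\mu\leq1$ for all $u\in\K$. As $\{\alpha\}$ is nef, (B) gives a solution of
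$$\omega=\alpha+\varepsilon h+dd^c\varphi>0,\qquad\omega^n=e^{\lambda\varphi}\mu.$$
By Jensen's inequality, \eqref{ratio}, and the bound $\int_X\omega^n\leq e^{\lambda\sup\varphi}$,
\begin{align*}
\int_X\log(1+\tr_\omega h)\,\mu&\leq\log\int_X(1+\tr_\omega h)\,e^{\lambda\varphi}\mu-\lambda\int_X\varphi\,\mu\\
&\leq\log B+\lambda\int_X(\sup\varphi-\varphi)\,\mu\leq\log B+1.
\end{align*}
Thus $\varphi-\sup\varphi\in\K$ satisfies \eqref{average} with $\gamma=\alpha$ and $g=h$. Lemma \ref{dual} gives a K\"ahler current $\alpha+dd^cu\geq h/(eB)$, and Theorem \ref{skt} gives the remaining assertion.
\end{proof}

\begin{remark}
Replacing the Calabi--Yau equation by the Aubin--Yau equation with a small exponent is a known device; for Hermitian manifolds, compare \cite{Ng}. Here no convergence as $\lambda\to0$ is needed, which is why the $L^1$ bound in (A) suffices.
\end{remark}

\begin{remark}
The condition $\partial h\wedge\bar\partial h=0$ was used only for \eqref{ratio}. As observed in \cite{Ch2}, it can be dropped when $n=3$. Indeed, the only mixed volume which may then depend on $\varphi$ is
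$$\int_X(\alpha+dd^c\varphi)\wedge h^2=\int_X\alpha\wedge h^2+\int_X(\varphi-\sup\varphi)\,dd^c(h^2).$$
It is bounded by (A), and it enters $\int_X\omega^3$ and $\int_X\omega^2\wedge h$ with a factor $O(\varepsilon)$. So \eqref{ratio} still holds.
\end{remark}

\end{document}
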